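\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\vt}{\tilde v}
\newcommand{\ut}{\tilde u}
\newcommand{\bt}{\tilde b}
\newcommand{\kt}{\tilde\kappa}
\newcommand{\e}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\vskip0.2cm\noindent{\it Step #1:} }

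\title{Nonlinear Stability of Oscillatory Shocks\\ for the Navier--Stokes--Korteweg System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the nonlinear stability of oscillatory shock profiles of the one-dimensional Navier--Stokes--Korteweg system. For constant capillarity in Lagrangian coordinates, the result holds at every amplitude, in an explicit range of the capillarity-to-viscosity ratio. For a polytropic gas it also holds for every value of this ratio when the shock is strong enough. For a general density-dependent capillarity, we treat weak oscillatory shocks, as well as shocks of any amplitude with small capillarity. The perturbations are small in the energy space and need not be integrable. The proof combines phase-plane estimates of the profile, a Poincar\'e-type inequality in which the monotone front pays for the oscillating tail, and a Lyapunov functional built from the Rankine--Hugoniot fluxes.
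\end{abstract}

\section{Introduction}
This paper concerns the Navier--Stokes--Korteweg (NSK) system in Lagrangian mass coordinates:
\begin{equation}\label{NSK}
\begin{cases}
v_t-u_x=0,\\
u_t+p(v)_x=\big(b(v)u_x\big)_x-\big(\kappa(v)v_{xx}+\tfrac12\kappa'(v)v_x^2\big)_x,
\end{cases}\qquad t>0,\ x\in\RR.
\end{equation}
Here $v>0$ is the specific volume and $u$ is the velocity. The pressure $p$, the viscosity $b$ and the capillarity $\kappa$ are smooth on $(0,\infty)$, and we always assume
\begin{equation}\label{ass}
b>0,\qquad \kappa>0,\qquad p'<0,\qquad p''>0,\qquad p'''\le0 .
\end{equation}
This allows $p=v^{-\gamma}$, $\gamma\ge1$. The system describes compressible fluids with internal capillarity \cite{DS}. Constant $\kappa$ gives Slemrod's model \cite{Sl,HS,Hu}, usually with $b=\mu$ or $b=\mu/v$. Constant Eulerian coefficients correspond to $b=\mu/v$, $\kappa=kv^{-5}$, and viscous quantum hydrodynamics to $b=\mu v^{-2}$, $\kappa=kv^{-4}$.

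A viscous-dispersive shock is a traveling wave $(\vt,\ut)(x-st)$ of \eqref{NSK} whose limits $(v_\pm,u_\pm)$ form a Lax shock of the Euler equations. By the symmetry $(x,u)\mapsto(-x,-u)$ it is enough to consider $2$-shocks:
\begin{equation}\label{RH}
\Delta:=v_+-v_->0,\qquad s=\sqrt{\frac{p(v_-)-p(v_+)}{\Delta}},\qquad u_+-u_-=-s\Delta .
\end{equation}
Every such shock has a profile, unique up to translation (see \cite{HS,FLP} and Section \ref{sec:structure}). Its shape is governed by
\begin{equation}\label{Lambda}
\Lambda(v):=4\Big(1-\frac1{M^2}\Big)\frac{\kappa(v)}{b(v)^2},\qquad M:=\frac{s}{\sqrt{-p'(v_+)}}>1,
\end{equation}
where $M$ is the Mach number. If $\Lambda(v_+)>1$, then $\vt$ crosses the value $v_+$ infinitely often ahead of the shock.

The existing stability theory is mostly about weak monotone profiles. For Slemrod's model, Humpherys \cite{Hu} proved that they are spectrally stable, and that monotone profiles of any amplitude have no \emph{real} unstable eigenvalue. His Evans function computations indicate that mildly oscillatory profiles of moderate amplitude are stable as well. Spectral stability of weak shocks for other coefficients was obtained by Folino--Plaza--Zhelyazov \cite{FPZ} and Folino--Lattanzio--Plaza \cite{FLP}. Nonlinear stability of weak shocks is due to Chen--He--Zhao \cite{CHZ}, by the anti-derivative method, and to Han--Kang--Kim--Lee \cite{HKKL}, by the method of $a$-contraction with shifts. Recent extensions concern boundaries and heat conduction \cite{HKO,HK}. Eun--Kang--Kim \cite{EKK} allow large perturbations of weak monotone shocks when $\kappa=cb^2$ with $c\le9/100$. For constant coefficients, the thesis of Khodja \cite{Kh} reaches some oscillatory waves by perturbing from the monotone case. To our knowledge, stability has not been proved in any explicit range of oscillatory NSK profiles, nor for oscillatory profiles of large amplitude, even at the spectral level.

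More is known for the scalar KdV--Burgers equation. Barker--Bronski--Hur--Yang \cite{BBHY} reduced the stability of its fronts to a spectral property of a Schr\"odinger operator, which they verified with computer assistance in part of the oscillatory regime. Chen--Eun--Kang--Shen \cite{CEKS} found an analytic proof when the analogue of $\Lambda$ lies in $(1,2)$. They estimate the profile on its monotone arcs by phase-plane barriers and an effective energy, deduce $L^2$ bounds for the oscillations, and use these bounds to pass a Poincar\'e-type inequality from the main transition to the oscillating part. Multidimensional versions appear in \cite{BCH,CRS}.

We carry the idea of \cite{CEKS} over to the system \eqref{NSK}. The scalar proofs start from an exact $L^2$ identity \cite{KV}, whose known counterparts for \eqref{NSK} require a weak monotone shock. We replace it by an identity for the fluxes, which holds at any amplitude. The stability of the system is then reduced to one scalar inequality, and we prove this inequality by the strategy of \cite{CEKS}.

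\subsection{Main Results}
We write $\|\cdot\|$ and $\ip\cdot\cdot$ for the norm and the scalar product of $L^2(\RR)$. Set
\[
\cS_T:=C([0,T];H^1\times L^2)\cap L^2(0,T;H^2\times H^1),
\]
and let $\cX_T$ be the class of pairs $(v,u)$ with $\inf v>0$ and $(v,u)-(\vt,\ut)(x-st)\in\cS_T$.

We call the profile \emph{asymptotically stable} if there are $\e_0,C>0$ with the following property. Whenever
\[
N_0:=\|v_0-\vt\|_{H^1}+\|u_0-\ut\|\le\e_0,
\]
the system \eqref{NSK} with data $(v_0,u_0)$ has a unique solution which lies in $\cX_T$ for every $T$, and there is a $C^1$ shift $X(t)$ such that $(\phi,\psi):=(v,u)-(\vt,\ut)(x-st-X(t))$ satisfies
\begin{equation}\label{stab1}
|X(0)|^2+\sup_{t\ge0}\big(\|\phi\|_{H^1}^2+\|\psi\|^2\big)+\int_0^\infty\big(\|\phi_x\|_{H^1}^2+\|\psi_x\|^2+|\dot X|^2\big)dt\le CN_0^2
\end{equation}
and
\begin{equation}\label{stab2}
\|(\phi,\psi)(t)\|_{L^\infty}+|\dot X(t)|\to0\qquad\text{as }t\to\infty .
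\end{equation}

The first theorem places no upper bound on the amplitude.

\begin{theorem}\label{thm:main}
Assume \eqref{ass} and \eqref{RH}, and let $\kappa$ be constant. The profile is asymptotically stable in each of the following cases.
\begin{itemize}
\item[(a)] For every $v\in[v_-,v_++\Delta/3]$ and every $\hat v$ between $v$ and $v_+$,
\begin{equation}\label{cond}
\Lambda(v)\le8\qquad\text{and}\qquad\Lambda(v)\le4\Lambda(\hat v).
\end{equation}
\item[(b)] The function $\vt$ is monotone.
\item[(c)] $p=v^{-\gamma}$ and $b=\mu v^{-n}$ with $\gamma\ge1$, $n\ge0$, and $M\ge M_0$, where $M_0$ depends only on $\gamma,n,\mu,\kappa,v_+$.
\end{itemize}
\end{theorem}

The second theorem covers a density-dependent capillarity, and in particular the Eulerian and quantum models above.

\begin{theorem}\label{thm:var}
Assume \eqref{ass} and \eqref{RH}. Fix $p$, $b$, $v_+$ and a smooth function $\kappa_0>0$, and let $\kappa=k\kappa_0$ with $k>0$.
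\begin{itemize}
\item[(d)] For every $\Lambda_0<8$ there is $\Delta_0>0$, independent of $k$, such that the profile is asymptotically stable if $\Delta\le\Delta_0$ and $\Lambda(v_+)\le\Lambda_0$.
\item[(e)] If $\kappa_0'\le0$, then for every $v_-\in(0,v_+)$ there is $k_0>0$ such that the profile is asymptotically stable if $k\le k_0$.
\end{itemize}
\end{theorem}

For weak shocks $\Lambda(v_+)$ is of order $k\Delta$. Hence, for every large $k$, case (d) contains all the oscillatory shocks with $1<\Lambda(v_+)\le\Lambda_0$. For the model studied in \cite{Hu} we obtain the following statement.

\begin{corollary}\label{cor}
Let $p=v^{-\gamma}$, $b=\mu/v$, and let $\kappa$ be constant. Fix $v_+$ and put $d=\kappa v_+^2/\mu^2$, so that the profile oscillates infinitely often if $d(1-M^{-2})>\frac14$.
\begin{itemize}
\item[(i)] The profile is asymptotically stable if $d(1-M^{-2})\le\frac98$. In particular, if $d\le\frac98$, the profiles of all amplitudes are asymptotically stable.
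\item[(ii)] For every $d>0$, the profile is asymptotically stable for all $M$ outside a compact subinterval of $(1,\infty)$.
\end{itemize}
\end{corollary}

Indeed, here $\Lambda(v)=\Lambda(v_+)(v/v_+)^2$, and $v/v_+<\frac43$ on the interval in (a). So \eqref{cond} holds if $\Lambda(v_+)\le\frac92$, which gives (i). Part (ii) follows from (c) and (d).

\begin{remark}
(1) No zero-mass condition and no spatial decay beyond $L^2$ are imposed on the perturbation.\\
(2) Unlike in the scalar results \cite{BBHY,CEKS}, the perturbation has to be small, and $\e_0$ depends on the profile.\\
(3) We do not claim that the number $8$ is optimal. Two regimes are left open: strongly oscillatory profiles outside case (c), and oscillatory profiles of large amplitude with non-constant $\kappa$.
\end{remark}

Section \ref{sec:idea} states the estimates on the profile and explains the method. These estimates are proved in Section \ref{sec:shock}, and they yield the Poincar\'e-type inequality in Section \ref{sec:poincare}. Theorems \ref{thm:main} and \ref{thm:var} are proved in Section \ref{sec:main}. Two standard auxiliary facts are proved in the appendices.

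\section{Structure of the Profile and Main Ideas}\label{sec:idea}
\subsection{Structural Properties of the Shock}\label{sec:structure}
The traveling wave equations integrate to $\ut+s\vt=u_-+sv_-$ and
\begin{equation}\label{profile}
\kappa(\vt)\vt''+\tfrac12\kappa'(\vt)(\vt')^2+sb(\vt)\vt'=f(\vt),\qquad f(v):=p(v_-)-p(v)-s^2(v-v_-),
\end{equation}
where $\vt=\vt(\xi)$. The function $f$ is strictly concave and vanishes at $v_\pm$. Put $\ell:=-f'(v_+)=s^2(1-M^{-2})$. For a normalizing constant $\delta>0$, which we may choose freely, let
\[
\vt=v_+-\Delta w,\qquad d\tau=\sqrt{\frac{\delta\ell}{\kappa(\vt)}}\,d\xi .
\]
Then \eqref{profile} becomes the damped oscillator
\begin{equation}\label{osc}
\delta w_{\tau\tau}+\beta(w)w_\tau+g(w)=0,\qquad w(-\infty)=1,\quad w(+\infty)=0,
\end{equation}
where
\[
\beta(w)=\sqrt{\frac{4\delta}{\Lambda(v_+-\Delta w)}},\qquad g(w)=w-\int_0^wQ,\qquad Q(w)=\frac{p'(v_+)-p'(v_+-\Delta w)}{\ell}.
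\]
By \eqref{ass}, $Q$ is increasing and convex, with $Q(0)=0$ and $\int_0^1Q=1$. Thus $Q(w)/w$ and $w^{-2}\int_0^wQ$ are positive and nondecreasing, and
\begin{equation}\label{g}
w-w^2\le g(w)\le w\qquad\text{for }w\le1 .
\end{equation}
The effective energy
\begin{equation}\label{E}
E:=\frac\delta2w_\tau^2+W(w),\qquad W(w):=\int_0^wg,\qquad\text{satisfies}\qquad E_\tau=-\beta w_\tau^2 .
\end{equation}
The point $(w,w_\tau)=(1,0)$ is a saddle. On one of its unstable branches $w$ keeps increasing. On the other, $E<W(1)\le\frac12$, so $|w|<1$, and this branch tends to $(0,0)$ by LaSalle's principle. It is the profile. Both equilibria are hyperbolic, so the profile and all its derivatives converge exponentially.

Let $\tau_0\le\infty$ be the first zero of $w$. We call $(-\infty,\tau_0)$ the \emph{front} and $[\tau_0,\infty)$ the \emph{tail}. On the front, $w_\tau=0$ would force $w_{\tau\tau}<0$, and hence $w_\tau<0$ there. We write $w_\tau=-P(w)$ on the front, so that
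\begin{equation}\label{P}
\delta PP_w=\beta P-g,\qquad 0<w<1 .
\end{equation}
The profile is monotone exactly when $\tau_0=\infty$. Otherwise we set
\[
P_0:=P(0)>0,\qquad m:=\frac{Q(P_0/2)}{P_0/2},\qquad\lambda:=mP_0 .
\]

\begin{theorem}\label{thm:shock}
Let $\kappa$ be arbitrary, assume \eqref{cond}, and take $\delta=2$. If $\tau_0<\infty$, then
\begin{equation}\label{range}
P_0<0.341,\qquad -0.306<w<\min\Big\{\frac16,\frac{P_0}2\Big\}\quad\text{on the tail},
\end{equation}
and
\begin{equation}\label{lam}
\lambda<0.35 .
\end{equation}
In particular, $\beta\ge1$ along the profile and $|Q(w)|\le m|w|$ on the tail.
\end{theorem}

\subsection{Idea for the Proof of Theorem \ref{thm:shock}}
As in \cite{CEKS}, we compare each monotone arc of the orbit with an explicit curve. The new difficulty is that $g$ depends on the amplitude and may lie anywhere between the bounds in \eqref{g}. When $g$ is close to $w$, the overshoot is largest, but the sound speed, measured by $Q$, hardly varies on the tail. When $g$ is close to $w-w^2$, the opposite happens. The product $\lambda=mP_0$ balances the two effects, and one polynomial barrier bounds it at all amplitudes.

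\subsection{Idea for the Proofs of Theorems \ref{thm:main} and \ref{thm:var}}
Given a solution, we define
\begin{equation}\label{VZH}
\begin{gathered}
V:=u+sv-(u_-+sv_-),\qquad H:=Z+sV,\\
Z:=f(v)-\kappa(v)v_{xx}-\tfrac12\kappa'(v)v_x^2-sb(v)v_x .
\end{gathered}
\end{equation}
These quantities vanish on every translate of the profile. Let
\[
L_vy:=q[v]\,y-(\kappa(v)y_x)_x,\qquad q[v]:=-p'(v)-\kappa'(v)v_{xx}-\tfrac12\kappa''(v)v_x^2 .
\]

\begin{lemma}\label{lem:flux}
Every solution of \eqref{NSK} satisfies
\begin{equation}\label{flux}
V_t=H_x+(b(v)V_x)_x,\qquad H_t=L_vV_x .
\end{equation}
\end{lemma}
\begin{proof}
Let $S=-p(v)-\kappa v_{xx}-\frac12\kappa'v_x^2$ and $h=u-b(v)v_x$. Then $u_t=(S+bu_x)_x$ and $h_t=S_x$. Moreover $H=S+sh$ up to a constant, and $L_v$ is the linearization of $S$. Hence $V_t=(S+bu_x+su)_x=(H+bV_x)_x$, and $H_t=S_t+sS_x=L_v(v_t+sv_x)=L_vV_x$.
\end{proof}

The function $h$ is the effective velocity (see \cite{BD}). For $\kappa=0$, Vasseur--Yao \cite{VY} and He--Huang \cite{HH} used the anti-derivatives of the perturbations of $v$ and $h$, with a weight $1/|p'(\vt)|$ of Matsumura--Nishihara type \cite{MN}. At the linear level those anti-derivatives also solve \eqref{flux}. The advantage of $V$ and $H$ is that they are local functions of the solution.

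Write $\bt=b(\vt)$, $\kt=\kappa(\vt)$ and $q=q[\vt]$, and suppose for the moment that $\kappa$ is constant. For a positive function $\rho(\xi)$, solve $\rho G-\kappa G_{xx}=H$. To quadratic order,
\[
\frac{d}{dt}\frac12\int(V^2+HG)=\int\Big(-\bt V_x^2+(q-\rho)GV_x+\frac s2\rho'G^2\Big).
\]
If the profile is monotone, then $q'\le0$, and the choice $\rho=q$ makes the right-hand side nonpositive. If it oscillates, $q'$ changes sign infinitely often, and we need a decreasing $\rho$ with $(q-\rho)^2\le2s\bt|\rho'|$. This Riccati inequality can be solved, with room to spare, thanks to the following Poincar\'e-type inequality.

\begin{proposition}\label{prop:P}
In each of the cases (a)--(e), with $\vartheta=\frac{199}{200}$,
\begin{equation}\label{Poincare}
\frac12\int_\RR q'y^2\,d\xi\le\vartheta\int_\RR s\bt\,(y')^2d\xi\qquad\text{for all }y\in C_c^\infty(\RR).
\end{equation}
\end{proposition}

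This inequality plays the role of the spectral condition in \cite{BBHY}. Its proof follows the transfer idea of \cite{CEKS}. The front has the good sign and controls $y(\tau_0)$. On the tail we integrate by parts, and the cost is measured by $L^2$ norms of the oscillations. We estimate the whole tail at once, by an inequality of Opial type \cite{Op}, in place of the induction over arcs used in \cite{CEKS}.

\section{Proof of Theorem \ref{thm:shock}: Bounds on the Oscillations}\label{sec:shock}
In this section $\delta=2$. By \eqref{cond}, $\beta\ge1$ on $[-\frac13,1]$. We use the following comparison principle.

\begin{lemma}\label{lem:comp}
Let $Y,\bar Y\ge0$ satisfy $Y_z\le F-a\sqrt Y$ and $\bar Y_z\ge\bar F-a\sqrt{\bar Y}$ for $z>z_0$, where $a=a(z)\ge0$. If $Y(z_0)\le\bar Y(z_0)$, then $Y(z)\le\bar Y(z)+\int_{z_0}^z(F-\bar F)_+$.
\end{lemma}
\begin{proof}
Wherever $Y>\bar Y$, we have $(Y-\bar Y)_z\le F-\bar F$.
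\end{proof}

On a monotone arc of a damped oscillator, the lemma applies to the kinetic energy as a function of the distance traveled. Less damping, or a larger force in the direction of motion, gives a larger speed at each position and a farther turning point.

\subsection{Size of the Extrema}
Since $g(w)\le w$, we may compare the first decreasing arc of $w$, as long as $w\ge-\frac13$, with the solution of $2\bar w_{\tau\tau}+\bar w_\tau+\bar w=0$ which starts at rest from $\bar w=1$. That solution first crosses zero with speed
\[
\frac1{\sqrt2}\exp\Big(-\frac{\pi-\arctan\sqrt7}{\sqrt7}\Big)<0.341,
\]
and turns at $-e^{-\pi/\sqrt7}>-0.306$. Hence $P_0<0.341$, and the first minimum of $w$ exceeds $-0.306$. By \eqref{E}, this is the global minimum.

For the upper bound in \eqref{range}, put $\zeta=\operatorname{sgn}(w)\sqrt{2W(w)}$ and $\Omega=d\zeta/dw=g/\zeta>0$. On $(0,1)$ we have $(g^2-2W)'=-2gQ\le0$, so $\Omega\le1$. On $[-\frac13,0)$, \eqref{g} gives $|\zeta|\ge|w|$ and $|g|\le\frac43|w|$, so $\Omega\le\frac43$. In the variable $\hat\tau$ with $d\hat\tau=\Omega\,d\tau$, we have $\zeta_{\hat\tau}=w_\tau$ and
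\[
2\zeta_{\hat\tau\hat\tau}+\frac\beta\Omega\zeta_{\hat\tau}+\zeta=0,\qquad\frac\beta\Omega\ge\frac34 .
\]
We start from $(\zeta,\zeta_{\hat\tau})=(0,-P_0)$, and compare the next two monotone arcs with those of the linear oscillator with damping $\frac34$. Either $\zeta\le0$ on the whole tail, or the first positive maximum of $\zeta$ is at most
\[
\sqrt2P_0\exp\Big(-\frac3{\sqrt{119}}\Big(\pi+\arctan\frac{\sqrt{119}}3\Big)\Big)<0.42P_0 .
\]
By \eqref{E}, in both cases $\zeta<0.42P_0<0.144$ on the tail. For $w\in(0,1)$, \eqref{g} gives $\zeta\ge w\sqrt{1-2w/3}$, which exceeds $0.157$ at $w=\frac16$. Therefore $w<\frac16$ on the tail, and then $w<0.42\sqrt{9/8}\,P_0<P_0/2$. This proves \eqref{range}.

\subsection{Speed at the First Crossing}
For $w\in[P_0,1]$, convexity gives $\int_0^wQ\ge wQ(w/2)\ge mw^2/2$. Taking $w=1$ shows that $m\le2$. On the front we use the variable $z=2-mw\in(2-m,2)$ and set $Y=m^2P^2$. By \eqref{P},
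\[
Y_z\le mg-\sqrt Y,\qquad mg\le z-\frac{z^2}2+\frac{(2-z)^2}2\mathbf 1_{\{2-z<\lambda\}} .
\]
The polynomial $\bar P(z)=\frac z2-\frac{z^2}8-\frac{z^4}{96}$ is positive on $(0,2]$, equals $\frac13$ at $z=2$, and satisfies
\[
(\bar P^2)_z+\bar P-\Big(z-\frac{z^2}2\Big)=\frac{z^3(2-z)^2}{64}+\frac{z^7}{1152}\ge0 .
\]
Since $Y(2-m)=0$ and $Y(2)=\lambda^2$, Lemma \ref{lem:comp} yields
\[
\lambda^2-\frac{\lambda^3}6\le\frac19 .
\]
The left-hand side is increasing on $[0,1]$ and exceeds $0.115$ at $\lambda=0.35$. As $\lambda\le2P_0<1$, we obtain \eqref{lam}. The last assertion of the theorem follows from \eqref{range} and the monotonicity of $Q(w)/w$. \qed

\section{Proof of Proposition \ref{prop:P}: Poincar\'e-Type Inequality}\label{sec:poincare}
For $y\in C_c^\infty(\RR)$, define
\[
\cQ(y):=\int_\RR\Big(\beta y_\tau^2-\frac12Q(w)_\tau\,y^2\Big)d\tau .
\]
The change of variables of Section \ref{sec:structure} gives
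\begin{equation}\label{scale}
\int_\RR\Big(s\bt\,y_\xi^2+\frac12\big(p'(\vt)\big)_\xi\,y^2\Big)d\xi=\ell\,\cQ(y).
\end{equation}
The good terms in $\cQ$ are
\[
\cN_1:=\int_{-\infty}^{\tau_0}\Big(\beta y_\tau^2+\frac12|Q(w)_\tau|y^2\Big)d\tau,\qquad
\cN_2:=\int_{\tau_0}^\infty\beta y_\tau^2\,d\tau,\qquad\cN:=\cN_1+\cN_2 .
\]
For a monotone profile, $\cQ=\cN$. In the next three subsections we assume that $\tau_0<\infty$, and that $\delta$ is chosen so that $\beta\ge1$ along the profile.

\subsection{Key Inequality on the Front}
\begin{lemma}\label{lem:front}
We have $P_0<\frac12$ and $y(\tau_0)^2\le R\,\cN_1$, where $R:=\frac1\lambda+\frac45$.
\end{lemma}
\begin{proof}
By \eqref{P}, $P_w(0)>0$, while $P\to0$ as $w\to1$. Let $w_1\in(0,1)$ be the first point at which $P$ returns to $P_0$. Then
\[
0=\int_0^{w_1}(\beta P-g)\,dw\ge P_0w_1-\frac{w_1^2}2 .
\]
So $w_1\ge2P_0$, and $P\ge P_0$ on $[0,2P_0]$. On this interval let $\hat Q=\min\{Q,mw\}$. By convexity, $0\le\hat Q'\le Q'$, and $\hat Q=mw$ for $w\ge P_0/2$. Regarding $y$ as a function of $w$, we get
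\[
\cN_1\ge\int_0^{2P_0}\Big(P_0y_w^2+\frac12\hat Q'y^2\Big)dw .
\]
Since $\hat Q(2P_0)=2\lambda$, integration by parts gives
\[
y|_{w=0}=\frac1{2\lambda}\int_0^{2P_0}\hat Q'y\,dw-\int_0^{2P_0}\Big(1-\frac{\hat Q}{2\lambda}\Big)y_w\,dw .
\]
By the Cauchy--Schwarz inequality, the square of the right-hand side is at most $\cN_1$ times
\[
\frac1\lambda+\frac1{P_0}\int_0^{2P_0}\Big(1-\frac{\hat Q}{2\lambda}\Big)^2dw\le\frac1\lambda+\frac12+\frac23\Big(\frac34\Big)^3<R .\qedhere
\]
\end{proof}

\subsection{$L^2$ Estimates on the Tail}
On the tail we also use the variable $\sigma=\int_{\tau_0}^\tau\beta^{-1}d\tau\in[0,\infty)$. Note that $d\sigma\le d\tau$.

\begin{lemma}\label{lem:tail}
Suppose that on the tail $w\le\bar w$, where $\bar w\in(0,1)$, and that $\beta(\hat w)\le K\beta(w)$ for all $\hat w$ between $0$ and $w$. Put $c_*=(1-\bar w)^{-1}$ and $a_0=\delta^2P_0^2/2$. Then
\[
\int_0^\infty w^2d\sigma\le c_*a_0,\qquad\int_0^\infty E\,d\sigma\le\frac{1+c_*}2a_0,\qquad
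\int_0^\infty\sigma w^2d\sigma\le c_*a_0\,\frac{\delta(1+c_*)+Kc_*}2 .
\]
\end{lemma}
\begin{proof}
On the tail we have $w^2\le c_*wg$ and $W\le\frac12c_*wg$. This follows from \eqref{g}, together with the bound $W\le\frac12wg$ for $w<0$, which holds because $g$ is concave. Multiply \eqref{osc} by $w$ and integrate over $(\tau,\infty)$. Since $\int_\tau^\infty w_\tau^2\le E(\tau)$, we obtain
\begin{equation}\label{virial}
\int_\tau^\infty wg\le\delta E(\tau)+\delta ww_\tau+\int_0^{w}z\beta(z)\,dz\le\delta E(\tau)+\delta ww_\tau+\frac K2\beta(w)w^2 .
\end{equation}
At $\tau=\tau_0$ this reads $\int_{\tau_0}^\infty wg\le a_0$. Consequently,
\[
\int_{\tau_0}^\infty w^2d\tau\le c_*a_0,\qquad\int_{\tau_0}^\infty E\,d\tau\le\frac\delta2E(\tau_0)+\frac{c_*}2a_0=\frac{1+c_*}2a_0,
\]
which gives the first two bounds. By Fubini's theorem, $\int\sigma w^2d\sigma\le c_*\int\big(\int_\tau^\infty wg\big)d\sigma$. We insert \eqref{virial}. The term $ww_\tau/\beta(w)$ is an exact derivative, and its integral vanishes because $w(\tau_0)=w(\infty)=0$. The third bound follows.
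\end{proof}

\subsection{Transfer from the Front to the Tail}
Set $A:=\int_0^\infty Q(w)^2d\sigma$ and $B:=\int_0^\infty\sigma Q(w)^2d\sigma$.

\begin{lemma}\label{lem:transfer}
If $AR\le1.08$ and $B\le1$, then
\begin{equation}\label{coer}
\cQ(y)\ge\frac1{100}\,\cN .
\end{equation}
\end{lemma}
\begin{proof}
Since $Q(w(\tau_0))=0$, integration by parts on the tail gives $\cQ=\cN+\int_0^\infty Qyy_\sigma\,d\sigma$. Put $T(\sigma)=\int_0^\sigma y_\sigma^2$, so that $T(\infty)=\cN_2$ and $|y-y(\tau_0)|^2\le\sigma T$. Then
\[
\int_0^\infty|Q|\,|y-y(\tau_0)|\,|y_\sigma|\,d\sigma\le\sqrt B\Big(\int_0^\infty TT_\sigma\,d\sigma\Big)^{1/2}=\sqrt{\frac B2}\,\cN_2 .
\]
By Lemma \ref{lem:front}, $|y(\tau_0)|\int|Qy_\sigma|\,d\sigma\le\sqrt{AR\,\cN_1\cN_2}$. Hence
\[
\cQ-\frac{\cN}{100}\ge0.99\,\cN_1-\sqrt{1.08\,\cN_1\cN_2}+0.28\,\cN_2\ge0,
\]
because $4\cdot0.99\cdot0.28>1.1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:P}}
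For constant $\kappa$ we have $q=-p'(\vt)$. Since $\cN\ge\int\beta y_\tau^2\,d\tau$, inequality \eqref{Poincare} then follows from \eqref{scale} and \eqref{coer}. For monotone profiles \eqref{coer} is trivial, which settles case (b). When we verify \eqref{coer} below, we may therefore assume $\tau_0<\infty$.

\medskip\noindent{\it Case (a).} Take $\delta=2$. By Theorem \ref{thm:shock} and \eqref{cond}, Lemma \ref{lem:tail} applies with $c_*=\frac65$ and $K=2$, and $|Q|\le m|w|$ on the tail. Thus $A\le2.4\lambda^2$ and $B\le8.16\lambda^2$. By \eqref{lam},
\[
AR\le2.4(\lambda+0.8\lambda^2)<1.08,\qquad B<8.16\cdot0.1225<1 .
\]
So \eqref{coer} holds. This argument did not use that $\kappa$ is constant.

\medskip\noindent{\it Case (c).} Since $|w|<1$, we have $\vt<2v_+$. We take $\delta=\kappa/b(2v_+)^2$ and $K=2^n$. These numbers do not depend on $M$, and $\beta\ge1$ along the profile. As $M\to\infty$ we have $\Delta\to v_+$, and
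\[
Q(w)=\frac{(1-\Delta w/v_+)^{-\gamma-1}-1}{M^2-1}.
\]
Comparison with $\delta\bar w_{\tau\tau}+\bar w_\tau+\bar w=0$ shows that $\delta P_0^2\le\nu$ for some $\nu=\nu(\delta)<1$. Fix a number $\bar w\in(\sqrt\nu,1)$. On $[-1,\bar w]$ we have $|Q(w)|\le CM^{-2}|w|$. For large $M$ it follows that $W(\bar w)>\nu/2\ge E(\tau_0)$, so that $w\le\bar w$ on the tail. Lemma \ref{lem:tail} now gives $A+B\le CM^{-4}P_0^2$. On the other hand, $\lambda\ge Q'(0)P_0\ge cM^{-2}P_0$. Hence $AR+B\le CM^{-2}$, and \eqref{coer} holds for large $M$.

\medskip\noindent{\it Case (d).} Take $\delta=2$. All constants in this case are independent of $k$ and $\Delta$. As $\Delta\to0$, we have $\ell/\Delta\to p''(v_+)/2$, and also $Q'\to2$ and $\Lambda(v_+-\Delta w)/\Lambda(v_+)\to1$ uniformly for $|w|\le1$. For small $\Delta$, therefore, \eqref{cond} and hence \eqref{coer} hold. Moreover $1\le Q'\le3$ and $\beta^*:=\max\beta\le2\min\beta$ on $[-1,1]$. At a maximum of $|w_\tau|$ we have $\beta|w_\tau|=|g|\le1$. Since $s\bt\vt'=-\ell\Delta\beta w_\tau$ and $\Lambda(v_+)\le8$, we obtain
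\begin{equation}\label{weak}
\beta|w_\tau|\le2,\qquad|\vt'|\le C\Delta^2,\qquad k\Delta\le C .
\end{equation}

Write $q=-p'(\vt)+\ell e$. The quotients $\kappa'/\kappa$ and $\kappa''/\kappa$ do not depend on $k$, and
\[
\kappa\vt''+\tfrac12\kappa'(\vt')^2=-2\ell\Delta w_{\tau\tau},\qquad\kappa(\vt')^2=2\ell\Delta^2w_\tau^2 .
\]
Hence $|e|\le C\Delta(\beta|w_\tau|+|g|)$. We claim that
\begin{equation}\label{claim}
\int_\RR\big(\beta w_\tau^2+\beta^{-1}g^2\big)y^2d\tau\le C\cN .
\end{equation}
On the front, with $z=1-w$, the function $\underline P=g/(4\beta^*)$ satisfies $(\underline P^2)_z\le g/4\le g-\beta\underline P$. By Lemma \ref{lem:comp}, $P\ge\underline P$. With \eqref{weak}, this gives $\beta P^2+\beta^{-1}g^2\le10P\le10|Q(w)_\tau|$, which proves the front part of \eqref{claim}. On the tail, $y^2\le(R+\sigma)\cN$, $R\le P_0^{-1}+1$ and $|g|\le2|w|$. By \eqref{E} and Lemma \ref{lem:tail},
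\[
\int_{\tau_0}^\infty(R+\sigma)\big(\beta w_\tau^2+\beta^{-1}g^2\big)d\tau\le RE(\tau_0)+\int_0^\infty E\,d\sigma+4\int_0^\infty(R+\sigma)w^2d\sigma\le C .
\]
This proves \eqref{claim}. It follows that $|\int eyy_\tau\,d\tau|\le C\Delta\cN$, and for small $\Delta$,
\[
\frac1\ell\int_\RR\Big(s\bt y_\xi^2-\frac12q'y^2\Big)d\xi=\cQ(y)+\int_\RR eyy_\tau\,d\tau\ge\frac{\cN}{200}.
\]
This implies \eqref{Poincare}.

\medskip\noindent{\it Case (e).} The constants are now independent of $k$. On the front, $F=s\bt\vt'$ solves
\[
\Big(\frac{k\kappa_0F^2}{2s^2b^2}\Big)_v=f-F
\]
as a function of $v$. If we substitute $F_\pm=(1\pm C_1k)f$ with $C_1k\le\frac12$, the left-hand side is bounded by $Ckf$ in absolute value, with $C$ independent of $C_1$. For $C_1\ge C$, Lemma \ref{lem:comp} gives $F_-\le F\le F_+$. Since $F_+(v_+)=0$, the profile is monotone. Furthermore $\vt'\le C$, and \eqref{profile} gives $|q+p'(\vt)|\le Ck\vt'$. Therefore
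\[
\Big|\int_\RR\big(q+p'(\vt)\big)yy_\xi\,d\xi\Big|\le Ck\int_\RR\big(y_\xi^2+\vt'y^2\big)d\xi\le Ck\,\ell\cQ(y),
\]
and \eqref{Poincare} follows for small $k$. \qed

\section{Proof of Theorems \ref{thm:main} and \ref{thm:var}: Nonlinear Stability}\label{sec:main}
\subsection{A Monotone Substitute for $q$}
Let $\omega(\xi)=(1+\xi^2)^{-1/2}$. The next lemma is Jacobi's classical passage from a nonnegative form to a Riccati equation.

\begin{lemma}\label{lem:rho}
If \eqref{Poincare} holds, there is a smooth nonincreasing function $\rho$ with $\rho(\pm\infty)=-p'(v_\pm)$ such that $r:=q-\rho$ satisfies
\begin{equation}\label{riccati}
r^2=-2\vartheta s\bt\rho',\qquad|r|\le C\omega .
\end{equation}
\end{lemma}
\begin{proof}
Since $q'$ decays exponentially, the equation $(\vartheta s\bt y')'+\frac12q'y=0$ has a solution with $(y,y')\to(1,0)$ exponentially as $\xi\to+\infty$. Suppose that $y(\xi_0)=0$. By approximation, \eqref{Poincare} extends to bounded functions with derivative in $L^2$, and $y\mathbf 1_{\{\xi>\xi_0\}}$ gives equality. This function is thus a minimizer and solves the equation across $\xi_0$. So $y'(\xi_0)=0$, which is impossible. Hence $y>0$.

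As $\xi\to-\infty$, $y$ differs from a nonzero affine function by a term which decays exponentially together with its derivative. Thus $|y'/y|\le C\omega$. The function $\rho=q+2\vartheta s\bt y'/y$ satisfies $\rho'=-2\vartheta s\bt(y'/y)^2$ and has the stated properties.
\end{proof}

In particular, $\rho\ge-p'(v_+)>0$, $|\rho'|\le C\omega^2$ and $\rho'\not\equiv0$.

\subsection{The Shift and the Flux Variables}
Consider a solution in $\cX_T$ which stays close to the translates of the profile in $H^1\times L^2$. From now on, all functions of $\xi$ are evaluated at $\xi=x-st-X(t)$. The implicit function theorem gives a $C^1$ shift such that
\begin{equation}\label{orth}
\ip\phi{\vt'}=0,\qquad|X(0)|+N(0)\le CN_0,\qquad\text{where } N(t):=\|\phi\|_{H^1}+\|\psi\| .
\end{equation}
We make the a priori assumption $N\le\e$ on $[0,T]$, with $\e$ small. We have $V=\psi+s\phi$ and
\begin{equation}\label{pert}
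\phi_t=\psi_x+\dot X\vt',\qquad\psi_t=\Sigma_x+\dot X\ut',\qquad\Sigma=p(\vt)-p(v)-(\kt\phi_x)_x+\bt\psi_x+\Sigma_1,
\end{equation}
where $\Sigma$ is the difference of the total stresses, and
\begin{equation}\label{Sigma1}
|\Sigma_1|\lesssim e^{-c|\xi|}|\phi|+|\phi|\big(|\phi_x|+|\phi_{xx}|+|\psi_x|\big)+\phi_x^2 .
\end{equation}
Differentiating \eqref{orth} gives
\begin{equation}\label{shift}
\dot X=-\frac{\ip{V_x}{\vt'}}{\ip{v_x}{\vt'}}=\frac{\ip V{\vt''}}{\ip{v_x}{\vt'}} .
\end{equation}
Define
\[
\cM y:=\rho y-(\kt y_x)_x,\qquad\cM'y:=\rho'y-(\kt_\xi y_x)_x,\qquad G:=\cM^{-1}H .
\]
Then $L_{\vt}=\cM+r$ and $\partial_t\cM=-(s+\dot X)\cM'$. The dissipation will be
\[
D_0:=\|V_x\|^2+\|G_x\|_{H^1}^2+\|\omega G\|^2,\qquad D:=D_0+\|\omega V\|^2 .
\]
The following lemma, proved in Appendix \ref{app:ell}, recovers the perturbation from the fluxes.

\begin{lemma}\label{lem:ell}
For small $\e$, the quantity $N$ is comparable to $\|V\|+\|G\|_{H^1}$, and
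\begin{equation}\label{ell}
\|\phi_x\|_{H^1}+\|\psi_x\|+\|\omega\phi\|+\|\omega\psi\|\lesssim\sqrt D,\qquad|\dot X|\lesssim\min\{\e,\sqrt D\}.
\end{equation}
Moreover,
\begin{equation}\label{far}
f'(\vt)\phi=\rho G-sV+O(\phi^2)+R_1,\qquad\|R_1\|\lesssim\sqrt D .
\end{equation}
\end{lemma}

In the class $\cX_T$ we have $V\in C_tL^2\cap L^2_tH^1$ and $G\in C_tH^1\cap L^2_tH^2$. Equations \eqref{flux} hold in the sense of distributions, with $\ip{L_vV_x}y=\ip{V_x}{L_vy}$, and they give $V_t\in L^2_tH^{-1}$ and $G_t\in L^2_tL^2+L^1_tH^1$. This is enough to justify the identities below by mollification. Differentiating $\cM G=H$, we find
\begin{equation}\label{Gt}
\ip{G_t-V_x}h=\ip{V_x}{(r+L_v-L_{\vt})y}+(s+\dot X)\ip{\cM'G}y,\qquad y=\cM^{-1}h .
\end{equation}
We write $(L_v-L_{\vt})y=-(p'(v)-p'(\vt))y+\cR y$. Pointwise,
\[
|\cR y|\lesssim|\phi||y_{xx}|+(|\phi|+|\phi_x|)|y_x|+\big(|\phi_{xx}|+\phi_x^2+e^{-c|\xi|}(|\phi|+|\phi_x|)\big)|y| ,
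\]
and so, by \eqref{ell},
\begin{equation}\label{R}
\|\cR y\|\lesssim\e\min\big\{\|y_x\|_{H^1},\|y_x\|_{W^{1,\infty}}\big\}+\sqrt D\,\|y\|_{L^\infty}.
\end{equation}

\subsection{The Lyapunov Functional}
\step{1} \emph{Two identities.} Let
\[
\cF_0:=\frac12\|V\|^2+\frac12\ip{\cM G}G,\qquad\cF_1:=-\ip V{G_x}.
\]
The second functional is a compensating term of Kawashima type. By \eqref{flux},
\begin{align*}
\dot\cF_0&=-\int bV_x^2+\ip{V_x}{(r+L_v-L_{\vt})G}+\frac{s+\dot X}2\ip{\cM'G}G,\\
\dot\cF_1&=\ip{\cM G+bV_x}{G_{xx}}+\ip{G_t}{V_x}.
\end{align*}
In the first line we use \eqref{R} with $y=G$, and the bound
\begin{equation}\label{sup}
\|\phi\|_{L^\infty}^2+\|G\|_{L^\infty}^2\le\|\phi\|\|\phi_x\|+\|G\|\|G_x\|\lesssim\min\{\e^2,\e\sqrt D\},
\end{equation}
which implies $\int\phi^2|GV_x|\lesssim\e D$. In the second line we use \eqref{Gt} and \eqref{R} with $y=\cM^{-1}V_x$. This function satisfies $\|y\|_{H^2}\lesssim\sqrt D$ and $\|y\|_{H^1}\lesssim\|V\|\lesssim\e$. We obtain
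\begin{equation}\label{F01}
\dot\cF_0=\cL_0-\int p''(\vt)\phi GV_x+O(\e D),\qquad\dot\cF_1=\cL_1+O(\e D),
\end{equation}
where
\begin{align*}
\cL_0&=\int\Big(-\bt V_x^2+rGV_x+\frac s2\rho'G^2+\frac s2\kt_\xi G_x^2\Big),\\
\cL_1&=-\int\big(\rho G_x^2+\kt G_{xx}^2+\rho'GG_x+\kt_\xi G_xG_{xx}\big)+\int\big(\bt V_xG_{xx}+V_x^2\big)\\
&\qquad+\ip{rV_x+s\cM'G}{\cM^{-1}V_x}.
\end{align*}

\step{2} \emph{The quadratic terms.} In cases (a)--(c) put $k=\kappa$. In all five cases,
\begin{equation}\label{eta}
\kt_\xi\le\eta\min\{1,k\},\qquad|\kt_\xi|\le\eta\sqrt k .
\end{equation}
Here $\eta=0$ in (a)--(c). In (d) we can take $\eta=C\Delta$, by \eqref{weak}. In (e) we can take $\eta=C\sqrt k$, since $-Ck\le\kt_\xi\le0$.

Up to \eqref{lin}, the constants are independent of $k$ and $\Delta$ in case (d), and of $k$ in case (e). Indeed, $s$, $\bt$, $\kt/k$ and $\rho$ are uniformly bounded above and below. Also $q$ is uniformly bounded, and hence so are $r$ and $\rho'$. Put
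\[
\cG_0=\|V_x\|^2+\int|\rho'|G^2,\qquad\cG_1=\|G_x\|^2+k\|G_{xx}\|^2 .
\]
By \eqref{riccati}, $|rGV_x|\le\sqrt\vartheta\,\big(\bt V_x^2+\frac s2|\rho'|G^2\big)$. Thus
\[
\cL_0\le-c\,\cG_0+C\eta\min\{1,k\}\,\cG_1 .
\]
The function $y=\cM^{-1}V_x$ satisfies $\|y\|+\sqrt k\|y_x\|\le C\|V_x\|$. For $\eta\le1$, Young's inequality and \eqref{eta} therefore give
\[
\cL_1\le-(c-C\eta)\,\cG_1+C(1+k^{-1})\,\cG_0 .
\]
Let $\theta=\theta_0\min\{1,k\}$. We first fix $\theta_0$ small. We then make $\eta$ small by decreasing $\Delta_0$ or $k_0$. Since $\theta(1+k^{-1})\le2\theta_0$ and $\theta\le\theta_0\sqrt k$, we obtain
\begin{equation}\label{lin}
\cL_0+\theta\cL_1\le-c(\cG_0+\theta\cG_1),\qquad\theta|\cF_1|\le\frac12\cF_0 .
\end{equation}
From here on the profile is fixed, and constants may depend on it. Hardy's inequality reads
\begin{equation}\label{hardy}
\|\omega y\|\lesssim\big|y|_{\xi=0}\big|+\|y_x\| .
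\end{equation}
As $\rho'\not\equiv0$, it gives $\|\omega G\|^2\lesssim\int|\rho'|G^2+\|G_x\|^2$. Hence
\begin{equation}\label{lin2}
\cL_0+\theta\cL_1\le-cD_0 .
\end{equation}

\step{3} \emph{The cubic term.} The integral in \eqref{F01} is not bounded by $\e D$, because it is not localized and contains only one derivative. We remove it by a correction of normal form type. Call $\alpha(\xi)$ \emph{admissible} if it is smooth and $|\alpha'|\lesssim\omega^2$. Write $\mathcal I\equiv0$ if $\mathcal I=\dot J+O(\e D)$ for some functional $J$ with $|J|\lesssim N^3$. We claim that, for admissible $\alpha$,
\begin{equation}\label{cubic}
\int\alpha G^2V_x\equiv0,\qquad\int\alpha\phi GG_x\equiv0,\qquad\int\alpha\phi GV_x\equiv0 .
\end{equation}

Let $h=\alpha G^2$ or $h=\alpha\phi G$, and let $y=\cM^{-1}h$. The maximum principle gives $\|y\|_{L^\infty}\lesssim\|h\|_{L^\infty}$, and the equation then gives $\|y\|_{W^{2,\infty}}\lesssim\|h\|_{L^\infty}$. By \eqref{sup}, this is $O(\min\{\e^2,\e\sqrt D\})$. Since $r$, $\omega$ and $\kt_\xi$ belong to $L^2$, \eqref{R} yields
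\[
\|(r+L_v-L_{\vt})y\|\lesssim\e\sqrt D,\qquad|\ip{\cM'G}y|\lesssim\e D .
\]
Thus \eqref{Gt} implies $\ip{G_t}h=\ip{V_x}h+O(\e D)$. In addition, any cubic expression in $\phi,G,V$ which contains a factor $G$ and has a coefficient $O(\omega^2)$ has integral $O(\e D)$. Therefore
\[
\frac d{dt}\int\frac\alpha3G^3=\int\alpha G^2V_x+O(\e D),
\]
which is the first claim.

Since $f'(v_\pm)\ne0$, there is an admissible $\alpha_1$ with $\alpha_1f'(\vt)=\alpha$ outside a compact set. By \eqref{far} and \eqref{sup},
\[
\int\alpha\phi GG_x=\int\alpha_1(\rho G-sV)GG_x+O(\e D)=\frac s2\int\alpha_1G^2V_x+O(\e D),
\]
where we integrated by parts and used that $\alpha_1\rho$ is admissible. This gives the second claim.

Finally, $\phi_t=V_x-s\phi_x+\dot X\vt'$. After one more integration by parts,
\[
\frac d{dt}\int\frac\alpha2\phi G^2=\int\alpha\phi GV_x+\frac12\int\alpha G^2V_x+s\int\alpha\phi GG_x+O(\e D),
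\]
and the third claim follows from the first two.

We apply \eqref{cubic} with $\alpha=p''(\vt)$. By \eqref{F01} and \eqref{lin2}, there is a functional $J$ such that
\begin{equation}\label{step3}
\frac d{dt}(\cF_0+\theta\cF_1+J)\le-cD_0+C\e D,\qquad|J|\le CN^3 .
\end{equation}

\step{4} \emph{Local control of $V$.} The term $\|\omega V\|^2$ is still missing. We get it from the relative energy ahead of the shock, where the flow is supersonic. Fix a smooth nondecreasing $\chi_0$ with $\chi_0=0$ on $(-\infty,1]$ and $\chi_0=1$ on $[2,\infty)$. For large $L$, let $\chi(\xi)=\chi_0(\xi/L)$ and
\[
\cF_2:=\int\chi\,\mathfrak e,\qquad\mathfrak e:=\frac12\psi^2+\int_{\vt}^v\big(p(\vt)-p(z)\big)dz+\frac12\kt\phi_x^2\ge0 .
\]
Until $L$ is fixed, the constants do not depend on $L$. On the support of $\chi$ we have $e^{-c|\xi|}\lesssim\omega^2/L$. So, by \eqref{ell}, the terms containing $\chi$ and a derivative of the profile contribute $O(D/L)$. From \eqref{pert} and \eqref{Sigma1},
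\[
\dot\cF_2=-\int\chi'\big((s+\dot X)\mathfrak e+\psi\Sigma+\kt\phi_x\psi_x\big)-\int\chi\bt\psi_x^2+O\big((L^{-1}+\e)D\big).
\]
Since $s^2>-p'(v_+)$, for large $L$ and small $\e$ we have
\[
(s+\dot X)\mathfrak e+\psi\big(p(\vt)-p(v)\big)\ge c(\phi^2+\psi^2)\qquad\text{on the support of }\chi' .
\]
Furthermore, $\|\Sigma-p(\vt)+p(v)\|\lesssim\sqrt D$ and $0\le\chi'\lesssim L^{-1}$. Young's inequality gives
\[
\dot\cF_2\le-c\int\chi'V^2+C(L^{-1}+\e)D .
\]
As $\int\chi'=1$, \eqref{hardy} implies $\|\omega V\|^2\lesssim\int\chi'V^2+L\|V_x\|^2$. We fix $L$ large and obtain, for small $\e$,
\begin{equation}\label{step4}
\dot\cF_2\le-c\|\omega V\|^2+CD_0 .
\end{equation}

\step{5} \emph{Global existence.} Let $\cF=\cF_0+\theta\cF_1+J+\theta_1\cF_2$. We choose $\theta_1>0$ small, and then $\e$ small. By Lemma \ref{lem:ell}, \eqref{lin}, \eqref{step3} and \eqref{step4},
\[
C^{-1}N^2\le\cF\le CN^2,\qquad\dot\cF\le-cD .
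\]
Hence $N(t)^2+\int_0^tD\le CN_0^2$ on $[0,T]$, with $C$ independent of $T$. For small $\e_0$ this improves the assumption $N\le\e$. By Lemma \ref{lem:LWP} and continuation, the solution is global, and \eqref{stab1} follows from \eqref{orth} and \eqref{ell}.

\step{6} \emph{Asymptotics.} By \eqref{pert} and \eqref{ell}, $\|\phi_t\|+\|\psi_t\|_{H^{-1}}\lesssim\sqrt D$. So the function $\|\phi_x\|^2+\|\psi_x\|_{H^{-1}}^2$ and its time derivative are both bounded in absolute value by $CD\in L^1(0,\infty)$. This function therefore tends to zero. In particular, $\|\phi\|_{L^\infty}\to0$.

Let $T_1$ be as in Lemma \ref{lem:LWP}. For large $t$ there is $t_0\in[t-T_1,t]$ with $D(t_0)\le1$. By \eqref{ell} and \eqref{smooth}, $\psi(t)$ is then bounded in $H^1$. For $\nu\in(0,1)$, splitting the frequencies at $\nu$ and $1/\nu$ gives
\[
\|\psi\|_{L^\infty}\le C\sqrt\nu\,\|\psi\|_{H^1}+C_\nu\|\psi_x\|_{H^{-1}} .
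\]
Thus $\|\psi\|_{L^\infty}\to0$. By \eqref{shift}, $|\dot X|\lesssim\|V\|_{L^\infty}\to0$. This proves \eqref{stab2}, and with it Theorems \ref{thm:main} and \ref{thm:var}. \qed

\appendix
\section{Local Existence in the Energy Space}
\begin{lemma}\label{lem:LWP}
There are $\e_1,T_1,C>0$ with the following property. If $N_0\le\e_1$, then \eqref{NSK} has a unique solution in $\cX_{T_1}$, and its distance from the traveling wave in $\cS_{T_1}$ is at most $CN_0$. Moreover, whenever the right-hand side is finite,
\begin{equation}\label{smooth}
\sup_{0\le t\le T_1}\|(v_x,u_x)(t)\|_{H^1\times L^2}\le C\|(v_x,u_x)(0)\|_{H^1\times L^2}.
\end{equation}
The same holds, with the same constants, near every translate of the profile.
\end{lemma}
\begin{proof}
Take $X=0$ in \eqref{pert}, and write the system as
\[
\phi_t=\psi_x,\qquad\psi_t=\big(\bt\psi_x-(\kt\phi_x)_x+F\big)_x,\qquad F=p(\vt)-p(v)+\Sigma_1 .
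\]
First regard $F\in L^2_tL^2$ as given. For small $\nu>0$, the functional $\frac12\int(\phi^2+\kt\phi_x^2+\psi^2)-\nu\int\psi\phi_x$ is comparable to $N^2$, and its derivative is at most
\[
-c\big(\|\phi_{xx}\|^2+\|\psi_x\|^2\big)+CN^2+C\|F\|^2 .
\]
The same estimate holds for the Galerkin approximations obtained by frequency truncation. So for $T\le1$ the linear problem has a unique solution, with
\[
\|(\phi,\psi)\|_{\cS_T}\le C\big(N_0+\|F\|_{L^2_tL^2}\big).
\]
Continuity in time follows from $\phi_t\in L^2_tL^2$ and $\psi_t\in L^2_tH^{-1}$.

The term $F$ consists of terms of order zero in $\phi$ and of the quadratic terms listed in \eqref{Sigma1}. Since $H^1\subset L^\infty$, the map $(\phi,\psi)\mapsto F$ is Lipschitz from the ball of radius $\e$ in $\cS_T$ to $L^2_tL^2$, with constant $C(\sqrt T+\e)$. The contraction principle gives a solution which depends on the data in a Lipschitz way. Any solution in $\cX_T$ lies in such a ball on a short time interval starting at a time when $N$ is small, and this gives uniqueness. To get \eqref{smooth}, apply the Lipschitz dependence to the solution and its translate by $h$ in $x$, divide by $h$, and let $h\to0$.
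\end{proof}

\section{Proof of Lemma \ref{lem:ell}}\label{app:ell}
The linearization of $Z$ at $\vt$ is
\[
\cT y=(q-s^2)y-(\kt y_x)_x-s(\bt y)_x .
\]
Its limits at $\pm\infty$ have the symbols $\kappa(v_\pm)\varsigma^2-isb(v_\pm)\varsigma+f'(v_\pm)$, whose moduli are at least $c(1+\varsigma^2)$ for $\varsigma\in\RR$. A partition of unity gives $\|y\|_{H^1}\lesssim\|\cT y\|_{H^{-1}}+\|y\|_{L^2(I)}$ for some bounded interval $I$. Since the left end state is a saddle, the kernel of $\cT$ in $H^1$ is spanned by $\vt'$. By compactness,
\begin{equation}\label{fred}
\|y\|_{H^1}\lesssim\|\cT y\|_{H^{-1}}+|\ip y{\vt'}| .
\end{equation}
We have $\kappa v_{xx}+\frac12\kappa'v_x^2=(\kappa v_x)_x-\frac12\kappa'v_x^2$ and $L^1\subset H^{-1}$, so $\|Z-\cT\phi\|_{H^{-1}}\lesssim\|\phi\|_{H^1}^2$. By \eqref{orth} and \eqref{fred}, $\|\phi\|_{H^1}$ is comparable to $\|Z\|_{H^{-1}}$. Since $Z=\cM G-sV$ and $\psi=V-s\phi$, the first assertion follows.

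Next, apply \eqref{fred} to $y=\omega(\nu\xi)\phi$. The commutator of $\cT$ with the weight contributes $O(\nu)\|y\|_{H^1}$. So does $\ip y{\vt'}$, by \eqref{orth}. Fixing $\nu$ small, we get $\|\omega\phi\|_{H^1}\lesssim\|\omega\cT\phi\|$. Now apply \eqref{fred} to $y=\phi_x$. The derivatives of the coefficients of $\cT$ decay exponentially, and hence
\[
\|\phi\|_*:=\|\phi_x\|_{H^1}+\|\omega\phi\|\lesssim\|(\cT\phi)_x\|_{H^{-1}}+\|\omega\cT\phi\| .
\]
Write $Z=\cT\phi+n_1+n_2$, where $n_1=f(v)-f(\vt)-f'(\vt)\phi$. Then
\[
|n_2|\lesssim|\phi|\big(|\phi_{xx}|+|\phi_x|+e^{-c|\xi|}|\phi|\big)+\phi_x^2,\qquad
\|(n_1)_x\|+\|\omega n_1\|+\|n_2\|\lesssim\e\|\phi\|_* .
\]
From $Z=\rho G-(\kt G_x)_x-sV$ we obtain $\|Z_x\|_{H^{-1}}+\|\omega Z\|\lesssim\sqrt D$. Thus $\|\phi\|_*\lesssim\sqrt D$ for small $\e$. The remaining bounds in \eqref{ell} follow from $\psi=V-s\phi$ and \eqref{shift}.

Finally, $q-s^2-f'(\vt)$ decays exponentially, so $\|\cT\phi-f'(\vt)\phi\|\lesssim\|\phi\|_*$. Equating the two expressions for $Z$ gives \eqref{far}. \qed

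\begin{thebibliography}{99}
\bibitem{BBHY} B. Barker, J. C. Bronski, V. M. Hur and Z. Yang. Asymptotic stability of sharp fronts: analysis and rigorous computation. \emph{J. Differential Equations}, 2025.
\bibitem{BD} D. Bresch and B. Desjardins. Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model. \emph{Comm. Math. Phys.} 238, 2003.
\bibitem{BCH} J. C. Bronski, O. Clifton and V. M. Hur. Global asymptotic stability of KdV-Burgers fronts in a weakly two-dimensional model. arXiv:2609.05697.
\bibitem{CEKS} G. Chen, N. Eun, M.-J. Kang and Y. Shen. Uniform stability of oscillatory shocks for KdV-Burgers equation. arXiv:2602.22652.
\bibitem{CRS} G. Chen, H. Ravichandar and Y. Shen. The $L^2$ contraction of solutions with large perturbation in multiple space dimensions from the oscillatory dispersive planar shock. arXiv:2607.27118.
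\bibitem{CHZ} Z. Chen, L. He and H. Zhao. Nonlinear stability of traveling wave solutions for the compressible fluid models of Korteweg type. \emph{J. Math. Anal. Appl.} 422, 2015.
\bibitem{DS} J. E. Dunn and J. Serrin. On the thermomechanics of interstitial working. \emph{Arch. Rational Mech. Anal.} 88, 1985.
\bibitem{EKK} N. Eun, M.-J. Kang and J. Kim. Contraction of viscous-dispersive shocks: zero viscosity-capillarity limits. arXiv:2602.13788.
\bibitem{FLP} R. Folino, C. Lattanzio and R. G. Plaza. Existence and spectral stability analysis of viscous-dispersive shock profiles for isentropic compressible fluids of Korteweg type. arXiv:2507.00374.
\bibitem{FPZ} R. Folino, R. G. Plaza and D. Zhelyazov. Spectral stability of weak dispersive shock profiles for quantum hydrodynamics with nonlinear viscosity. arXiv:2210.16132.
\bibitem{HS} R. Hagan and M. Slemrod. The viscosity-capillarity criterion for shocks and phase transitions. \emph{Arch. Rational Mech. Anal.} 83, 1983.
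\bibitem{HKKL} S. Han, M.-J. Kang, J. Kim and H. Lee. Long-time behavior towards viscous-dispersive shock for Navier-Stokes equations of Korteweg type. \emph{J. Differential Equations}, 2025.
\bibitem{HK} S. Han and J. Kim. Time-asymptotic stability of generic Riemann solutions for viscous-dispersive heat-conducting compressible fluids. arXiv:2610.29859.
\bibitem{HKO} S. Han, J. Kim and H. Oh. Time-asymptotic stability of viscous shocks for the outflow problem of one-dimensional compressible fluids of Korteweg type. arXiv:2606.14247.
\bibitem{HH} L. He and F. Huang. Nonlinear stability of large amplitude viscous shock wave for general viscous gas. \emph{J. Differential Equations} 269, 2020. arXiv:1910.08939.
\bibitem{Hu} J. Humpherys. On the shock wave spectrum for isentropic gas dynamics with capillarity. \emph{J. Differential Equations} 246, 2009. arXiv:0806.2411.
\bibitem{KV} M.-J. Kang and A. Vasseur. $L^2$-contraction for shock waves of scalar viscous conservation laws. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34, 2017.
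\bibitem{Kh} M. Khodja. \emph{Nonlinear stability of oscillatory traveling waves for some systems of hyperbolic conservation laws}. PhD thesis, University of Michigan, 1989.
\bibitem{MN} A. Matsumura and K. Nishihara. On the stability of travelling wave solutions of a one-dimensional model system for compressible viscous gas. \emph{Japan J. Appl. Math.} 2, 1985.
\bibitem{Op} Z. Opial. Sur une in\'egalit\'e. \emph{Ann. Polon. Math.} 8, 1960.
\bibitem{Sl} M. Slemrod. Admissibility criteria for propagating phase boundaries in a van der Waals fluid. \emph{Arch. Rational Mech. Anal.} 81, 1983.
\bibitem{VY} A. Vasseur and L. Yao. Nonlinear stability of viscous shock wave to one-dimensional compressible isentropic Navier-Stokes equations with density dependent viscous coefficient. \emph{Commun. Math. Sci.} 14, 2016.
\end{thebibliography}

\end{document}
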